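\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\length}{length}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
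\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The Zariski-Nagata Theorem at Singular Points]{The Zariski-Nagata Theorem at Singular Points and Universal Bounds for Symbolic Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be an excellent equidimensional local ring of embedding codimension $c$, and let $\fp$ be a prime such that $R$ is regular at all points of codimension at most $c$ in $V(\fp)$. We prove that $\fp^{(n)}\subseteq\overline{\fm^n}$ for all $n$, however singular $R$ is at $\fm$, and that $\fp^{(n)}\subseteq\fm^n$ if $R$ is a complete intersection. If $R/\fp$ has depth greater than $c$ along the singular locus, then $\fp^{(Cn)}\subseteq\overline{\fp^n}$ for a constant $C$ depending only on $c$ and the height of $\fp$. The results hold in all characteristics, and the threshold $c$ is optimal.
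\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be an excellent equidimensional local ring. We write $e(R)$ for its Hilbert-Samuel multiplicity, $\overline I$ for the integral closure of an ideal $I$, and
\[
c=\edim(R)-\dim(R)
\]
for its \emph{embedding codimension}. For a prime $\fp$, the symbolic power $\fp^{(n)}=\fp^nR_\fp\cap R$ consists of the functions that vanish to order at least $n$ at the generic point of $V(\fp)$. When $R$ is regular, such functions vanish to order at least $n$ at $\fm$ as well. This can fail badly at a singular point. In $k[[s,t,u]]/(su-t^e)$ the element $u$ lies in $(t,u)^{(e)}$ but not in $\overline{\fm^2}$. The known extensions to singular rings therefore introduce a constant that depends on the ring, or ask that $R$ be no more singular at $\fm$ than at $\fp$.

\begin{theorem}\label{thm known}
Let $(R,\fm)$ be an excellent local domain and $\fp\in\Spec(R)$.
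\begin{enumerate}
\item \textup{(Zariski-Nagata, \cite[Page~143]{Nagata})} If $R$ is regular, then $\fp^{(n)}\subseteq\fm^n$ for all $n\in\NN$.
\item \textup{(Huneke-Katz-Validashti, \cite[Theorem~2.3]{HKV})} If $R$ is analytically irreducible, then $\fp^{(Cn)}\subseteq\fm^n$ for all $n\in\NN$, where $C$ depends on $R$ but not on $\fp$.
\item \textup{(Bravo-Encinas-Guill\'an-Rial, \cite{BEG})} If $R$ contains a field and $e(R_\fp)=e(R)$, then $\overline{\fp^n}R_\fp\cap R\subseteq\overline{\fm^n}$ for all $n\in\NN$.
\end{enumerate}
\end{theorem}

Our starting point is the work of Polstra \cite{Polstra}, who studies how the constant in (2) varies over a normal variety and how large it is. We show that for a large class of primes no constant is needed. In the example above, the singular point has codimension one in $V(\fp)$ and the ring has embedding codimension one. Our first theorem says that every failure of the Zariski-Nagata containment, up to integral closure, forces the multiplicity to jump in codimension at most $c$ along $V(\fp)$.

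\begin{maintheorem}\label{main equimultiple}
Let $(R,\fm)$ be a local domain of embedding codimension $c$, essentially of finite type over a perfect field, and let $\fp\in\Spec(R)$. Suppose that $e(R_\fq)=e(R_\fp)$ for all primes $\fq\supseteq\fp$ with $\height(\fq/\fp)\leq c$. Then for all $n\in\NN$,
\[
\overline{\fp^n}R_\fp\cap R\subseteq\overline{\fm^n}.
\]
\end{maintheorem}

If $R_\fp$ is regular, then we can dispense with the ground field. For complete intersections we also remove the integral closure.

\begin{maintheorem}[Zariski-Nagata at singular points]\label{main ZN}
Let $(R,\fm)$ be an excellent equidimensional local ring of embedding codimension $c$ and of any characteristic, and let $\fp\in\Spec(R)$. Suppose that $R_\fq$ is regular for all primes $\fq\supseteq\fp$ with $\height(\fq/\fp)\leq c$. Then for all $n\in\NN$:
\begin{enumerate}
\item $\fp^{(n)}\subseteq\overline{\fm^n}$;
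\item $\fp^{(n+c)}\subseteq\fm^n$ if $R$ is Cohen-Macaulay;
\item $\fp^{(n)}\subseteq\fm^n$ if $R$ is a complete intersection.
\end{enumerate}
\end{maintheorem}

The hypothesis holds whenever $\dim(R/\fp)>c+\dim\Sing(R)$. For instance, \emph{in any isolated hypersurface singularity, the Zariski-Nagata Theorem holds verbatim for every prime with $\dim(R/\fp)\geq2$.}

Two theorems of projective geometry are graded special cases; see Corollary~\ref{cor projective}. One is Zak's theorem on tangencies for hyperplanes \cite{Zak}. The other is the bound of Pukhlikov and Cheltsov on the multiplicity of a hypersurface section of a complete intersection along a subvariety; see \cite{Pukhlikov} and \cite[Proposition~2.1]{Suzuki}, where cycles of higher codimension are also treated.

We next compare symbolic powers with ordinary powers. In a regular ring, $I^{(hn)}\subseteq I^n$ for every radical ideal $I$ whose minimal primes have height at most $h$ \cite{ELS,HH02,MS,Murayama}. Containments $\fp^{(Cn)}\subseteq\fp^n$, with $C$ independent of $\fp$, have been established for large classes of isolated singularities \cite{HKV}, for strongly $F$-regular rings \cite{PolstraUSTP}, and for klt singularities \cite{LP}. These constants depend on the singularity; those of \cite{LP} are expressed in terms of the $F$-signature. The constant $h$ itself is known to work for diagonally $F$-regular rings \cite{CRS} and, up to tight closure, for ideals of finite projective dimension \cite{HH02}. Our third theorem requires no condition on the type of the singularities and no finiteness of projective dimension.

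\begin{maintheorem}[Universal bounds for symbolic powers]\label{main ELS}
Let $R$ be an excellent equidimensional local ring of embedding codimension $c$, and let $I$ be a radical ideal whose minimal primes have height at most $h$, where $h\geq1$. Suppose that $\operatorname{depth}(R_\fq/IR_\fq)>c$ for all $\fq\in V(I)\cap\Sing(R)$. Then for all $n\in\NN$:
\begin{enumerate}
\item $I^{((h+c)n)}\subseteq\overline{I^n}$ if $R$ contains a field;
\item $I^{(h(c+1)n)}\subseteq\overline{I^n}$ in general.
\end{enumerate}
\end{maintheorem}

The constant $h+c$ is the one that the regular case assigns to the preimage of $I$ in a minimal regular presentation of $R$.

The hypotheses of these theorems are sharp. If singular points of codimension exactly $c$ in $V(\fp)$ are allowed, then no constant depending only on $\edim(R)$ works in any of them (Example~\ref{ex threshold}). The same happens in Main Theorem~\ref{main ELS} if depth is replaced by dimension (Example~\ref{ex depth}). We prove no bounds for the primes that our hypotheses exclude, so we do not settle the uniform symbolic topology problem of \cite{HKV}.

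Several of the ideas have precedents. Main Theorem~\ref{main equimultiple} counts the equations of a diagonal, as Johnson, Fulton-Hansen and Zak do in projective space \cite{Johnson,FH,Zak}; see \cite{SUV,SSU} for algebraic treatments. The Koszul complexes of symmetric algebras in Main Theorem~\ref{main ZN}(3) are in the spirit of \cite{Avramov}. The need for an extra arithmetic direction of differentiation in mixed characteristic appears in \cite{DSGJ,Saito}. Extracting roots in big Cohen-Macaulay algebras to study symbolic powers follows \cite{MS,Murayama}.

Section~\ref{sec prelim} collects facts on big Cohen-Macaulay algebras and proves a Hartogs-type lemma, which carries ideal containments across the singular locus. The three main theorems are proved in Sections~\ref{sec diagonal}, \ref{sec Taylor} and~\ref{sec ELS}. Section~\ref{sec examples} contains the examples.

\section{Big Cohen-Macaulay Algebras, Koszul Homology, and a Hartogs Lemma}\label{sec prelim}

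\subsection{Big Cohen-Macaulay Algebras}
An algebra $B$ over a Noetherian local ring $S$ is \emph{big Cohen-Macaulay} if every system of parameters of $S$ is a regular sequence on $B$. In particular, the maximal ideal of $S$ expands to a proper ideal of $B$. We use the following known results.

\begin{theorem}\label{thm BCM}
Let $S$ be a complete local domain and $\fb\subseteq S$ a proper ideal.
\begin{enumerate}
\item The ring $S$ has a big Cohen-Macaulay algebra. If $S$ has residue characteristic $p>0$, then the $p$-adic completion of the absolute integral closure $S^+$ is one, and it is a perfectoid ring \cite{HH92,Bhatt,BMP,BIM}.
\item If $B$ is a big Cohen-Macaulay $S$-algebra, then $H^i_\fb(B)=0$ for $i<\height(\fb)$, and $\fb B\cap S\subseteq\overline\fb$ \cite{RVS,Hochster}.
\item If $\fb$ is generated by $h$ elements and $j\geq0$, then $\overline{\fb^{h+j}}\subseteq\fb^{j+1}B$ for some big Cohen-Macaulay $S$-algebra $B$; see \cite[Main Theorem]{RVS}, and also \cite{AS,Murayama} in equal characteristic zero.
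\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem flat dimension}
Let $A\to S$ be a module-finite map of complete local rings, with $S$ a domain, and let $B$ be a big Cohen-Macaulay $S$-algebra. If $A_\fq$ is regular, then $B_\fq$ has flat dimension at most $b=\dim(A)-\dim(S)$ over $A_\fq$.
\end{lemma}

\begin{proof}
Let $\fr\subseteq\fq$ be a prime of height $r$. Then
\[
\height(\fr S)=\dim(S)-\dim(S/\fr S)\geq\dim(S)-\dim(A/\fr)\geq r-b,
\]
so $H^i_\fr(B_\fr)=0$ for $i<r-b$. Since $A_\fr$ is regular,
\[
\Tor_i^{A_\fr}(\kappa(\fr),B_\fr)\cong\Ext^{r-i}_{A_\fr}(\kappa(\fr),B_\fr)=0\quad\text{for }i>b.
\]
The functor $\Tor_i^{A_\fq}(-,B_\fq)$ vanishes for $i\gg0$. If it vanishes for $i+1$, with $i>b$, then $\Tor_i^{A_\fq}(A_\fq/\fr A_\fq,B_\fq)$ embeds in $\Tor_i^{A_\fq}(\kappa(\fr),B_\fq)=0$ for every $\fr$, and so it vanishes for $i$. The lemma follows by descending induction.
\end{proof}

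\subsection{Koszul Homology of Filtered Rings}

\begin{lemma}\label{lem Koszul}
Let $P=F^0\supseteq F^1\supseteq\cdots$ be a multiplicative filtration of a ring $P$ by ideals, with associated graded ring $G$. Let $\mathbf z=z_1,\ldots,z_r\in F^1$ have classes $\mathbf z^*$ in $G_1$, and suppose that $H_j(\mathbf z^*;G)=0$ for $j\geq1$. Then:
\begin{enumerate}
\item the associated graded ring of $P/(\mathbf z)$ is $G/(\mathbf z^*)$;
\item the map $H_j(\mathbf z;P/F^{s+1})\to H_j(\mathbf z;P/F^s)$ is zero for all $j\geq1$ and $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(K,\partial)$ be the Koszul complex of $\mathbf z$ on $P$. Let $\zeta\in K_j$, with $j\geq1$ and $\partial\zeta\in F^{s+1}K_{j-1}$. If $\zeta\in F^tK_j$ with $t<s$, then the class of $\zeta$ modulo $F^{t+1}K_j$ is a cycle in the Koszul complex of $\mathbf z^*$, hence a boundary. Subtracting a boundary from $\zeta$ therefore moves it into $F^{t+1}K_j$. Repeating this gives $\zeta\in F^sK_j+\partial K_{j+1}$, which is (2). For $j=1$ we obtain $(\mathbf z)\cap F^{s+1}=\mathbf zF^s$, which is (1).
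\end{proof}

\subsection{A Hartogs Lemma}

\begin{setting}\label{setting}
Let $(Q,\fn)$ be a complete regular local ring, $R=Q/\fa$ an equidimensional quotient, and $c=\dim(Q)-\dim(R)$. We view $\Spec(R)$ as a subset of $\Spec(Q)$. An $R$-algebra $B$ is \emph{admissible} if it has flat dimension at most $c$ over $Q$, and $B_\fQ$ is flat over $R_\fQ$ whenever $R_\fQ$ is regular.
\end{setting}

Every complete equidimensional local ring has such a presentation in which $c$ is its embedding codimension. If $R$ is Cohen-Macaulay, then $R$ itself is admissible. If $\fr$ is a minimal prime of $R$ and $S$ is a module-finite extension domain of $R/\fr$, then every big Cohen-Macaulay $S$-algebra is admissible, by Lemma~\ref{lem flat dimension} applied to $Q\to S$ and to $R\to S$.

When $R_\fQ$ is regular, $\fa Q_\fQ$ is generated by a part $\mathbf z=z_1,\ldots,z_c$ of a regular system of parameters of $Q_\fQ$. For admissible $B$ we then have an isomorphism
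\begin{equation}\label{eq Tor}
\Tor_j^Q(M,B)_\fQ\cong H_j(\mathbf z;M_\fQ)\otimes_{R_\fQ}B_\fQ
\end{equation}
that is natural in the $Q$-module $M$.

\begin{lemma}[Hartogs Lemma]\label{lem Hartogs}
In Setting~\ref{setting}, let $B$ be admissible, let $J\subseteq Q$ be an ideal, and put $U=\Spec(Q)\setminus V(J)$. Let $M_0,\ldots,M_c$ be $Q$-modules, put $K_i=M_i\otimes^{\mathbf L}_QB$, and let
\[
K_c\to K_{c-1}\to\cdots\to K_0
\]
be morphisms in the derived category of $Q$. Suppose that
\begin{enumerate}
\item $H^i_J(M_0)=0$ for $i\leq c$;
\item each morphism induces the zero map on $\Tor_j^Q(-,B)_\fQ$ for all $j\geq1$ and $\fQ\in U$.
\end{enumerate}
Then the induced map $M_c\otimes_QB\to M_0\otimes_QB$ kills every element that vanishes at all $\fQ\in U$.
\end{lemma}

\begin{proof}
We use cohomological indexing, so each $K_i$ has cohomology only in degrees $-c,\ldots,0$. Let $\xi\in H^0(K_c)$ vanish at all points of $U$, and let $\xi_i$ be its image in the hypercohomology group $H^0(U,K_i)$.

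We claim that $\xi_{c-j}$ comes from $H^0(U,\tau_{\leq-j-1}K_{c-j})$ for $0\leq j\leq c$. For $j=0$ this holds because $\xi$ maps to zero in $H^0(U,H^0(K_c))$. Let $j\geq1$, and suppose that $\xi_{c-j+1}$ comes from $\eta\in H^0(U,\tau_{\leq-j}K_{c-j+1})$. The composite
\[
\tau_{\leq-j}K_{c-j+1}\to\tau_{\leq-j}K_{c-j}\to H^{-j}(K_{c-j})[j]
\]
factors through the map induced on $H^{-j}$, so it is zero on $U$ by (2). Hence the image of $\eta$ in $H^0(U,\tau_{\leq-j}K_{c-j})$ lifts to $H^0(U,\tau_{\leq-j-1}K_{c-j})$, which proves the claim. As $\tau_{\leq-c-1}K_0=0$, we get $\xi_0=0$.

By (1), the complex $\mathbf R\Gamma_J(M_0)$ has cohomology only in degrees at least $c+1$. Since $B$ has flat dimension at most $c$, the complex $\mathbf R\Gamma_J(K_0)\cong\mathbf R\Gamma_J(M_0)\otimes^{\mathbf L}_QB$ has cohomology only in positive degrees. Thus $H^0_J(K_0)=0$, and $H^0(K_0)\to H^0(U,K_0)$ is injective. So $\xi$ maps to zero in $H^0(K_0)$.
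\end{proof}

\section{Equimultiplicity and the Diagonal}\label{sec diagonal}

This section is independent of Section~\ref{sec prelim}. Write $\ell(\fb)$ for the analytic spread of an ideal $\fb$ in a local ring. We use two theorems about a formally equidimensional local ring $T$.
\begin{itemize}
\item (McAdam, \cite{McAdam}, \cite[Theorem~5.4.6]{SH}) If $\fQ$ is an associated prime of $T/\overline{\fb^n}$ for some $n$, then $\ell(\fb T_\fQ)=\height(\fQ)$.
\item (B\"oger, \cite[Corollary~11.3.2]{SH}) Let $\mathbf z$ be part of a system of parameters such that $\Delta=\sqrt{(\mathbf z)}$ is prime. If $e(\mathbf z;T_\Delta)=e(T_\Delta)$, then $(\mathbf z)$ is a reduction of $\Delta$.
\end{itemize}

\begin{proof}[Proof of Main Theorem~\ref{main equimultiple}]
Let $k$ be the perfect ground field, and write $R$ as a localization of an affine $k$-domain of dimension $\delta$. Let $T$ be the localization of $R\otimes_kR/\fp$ at the kernel of the multiplication map to $R/\fm$, and let $\Delta$ be the kernel of $T\to R/\fp$. Being a local ring of a product of two varieties, $T$ is formally equidimensional. The primes $\fQ\supseteq\Delta$ correspond to the primes $\fq\supseteq\fp$ of $R$, and
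\[
\height(\fQ)=\delta+\height(\fq/\fp).
\]
We have $\Delta/\Delta^2\cong\Omega_{R/k}\otimes_RR/\fp$. Since $k$ is perfect, the minimal number of generators of $\Delta$ is
\begin{equation}\label{eq generators}
\edim(R)+\operatorname{tr.deg}_k(R/\fm)=\delta+c.
\end{equation}

For $\fq\supseteq\fp$, put $F_\fq=T_\fQ/(1\otimes\fq)T_\fQ$. This is a localization of $R_\fq\otimes_k\kappa(\fq)$. It has dimension $\delta$, maximal ideal $\Delta F_\fq$, and residue field $\kappa(\fq)$. The map $R_\fq\to F_\fq$ is flat, and its closed fiber is a localization of $\kappa(\fq)\otimes_k\kappa(\fq)$, which is regular. So the associated graded ring of $F_\fq$ is a polynomial ring over that of $R_\fq$. In particular,
\begin{equation}\label{eq fiber}
e(F_\fq)=e(R_\fq)\qquad\text{and}\qquad\Delta^nF_\fq\cap R_\fq=\fq^nR_\fq\quad\text{for all }n.
\end{equation}
Note that $F_\fp=T_\Delta$.

\begin{claim}\label{claim primary}
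The ideal $\overline{\Delta^n}$ is $\Delta$-primary for every $n\geq1$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $\fQ\supsetneq\Delta$ is an associated prime, and put $j=\height(\fq/\fp)\geq1$. McAdam's theorem gives $\ell(\Delta T_\fQ)=\delta+j$. By \eqref{eq generators} we have $j\leq c$. The hypothesis and \eqref{eq fiber} now give $e(F_\fq)=e(T_\Delta)$.

Let $W=R_\fq/\fp R_\fq$, which maps to $T_\fQ$ through the second factor. The composite $W\to T_\fQ/\Delta T_\fQ$ is an isomorphism. After adjoining a variable to $W$ and $T_\fQ$ and localizing, we may assume that their residue field is infinite. Choose a system of parameters $\mathbf x$ of $W$, and elements $\mathbf z=z_1,\ldots,z_\delta$ of $\Delta T_\fQ$ that generate a reduction of $\Delta F_\fq$. Then $\mathbf z,\mathbf x$ is a system of parameters of $T_\fQ$. Writing $\mathbf z^a$ and $\mathbf x^a$ for the sequences of $a$th powers, a composition series of $W/(\mathbf x^a)$ shows that
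\[
\length\bigl(T_\fQ/(\mathbf z^a,\mathbf x^a)\bigr)\leq\length\bigl(F_\fq/(\mathbf z^a)\bigr)\cdot\length\bigl(W/(\mathbf x^a)\bigr).
\]
By Lech's limit formula \cite[Theorem~14.12]{Matsumura} and the associativity formula \cite[(24.7)]{Nagata},
\[
\sum_{\fr}e(\mathbf z;(T_\fQ)_\fr)\,e(\mathbf x;T_\fQ/\fr)=e(\mathbf z,\mathbf x;T_\fQ)\leq e(F_\fq)\,e(\mathbf x;W)=e(T_\Delta)\,e(\mathbf x;W),
\]
where $\fr$ runs over the minimal primes of $(\mathbf z)$. One of these is $\Delta T_\fQ$, and its term alone is at least the right-hand side. So it is the only one, and $e(\mathbf z;T_\Delta)=e(T_\Delta)$. By B\"oger's theorem $(\mathbf z)$ is a reduction of $\Delta T_\fQ$. Hence $\ell(\Delta T_\fQ)\leq\delta$, a contradiction.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Let $f\in\overline{\fp^n}R_\fp\cap R$. Then $f\otimes1\in\overline{\Delta^n}T_\Delta$, so $f\otimes1\in\overline{\Delta^n}$ by Claim~\ref{claim primary}. Thus there is an integer $b$ such that $(f\otimes1)^t\in\Delta^{nt-b}$ for all $t\gg0$. Mapping to $F_\fm$ and using \eqref{eq fiber}, we find $f^t\in\fm^{nt-b}$ for all $t\gg0$. Therefore $f\in\overline{\fm^n}$.
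\end{proof}

\begin{corollary}\label{cor projective}
Let $X\subseteq\mathbb P^N$ be a closed subvariety of codimension $c$ over a perfect field, and let $Y\subseteq X$ be a closed subvariety. Suppose that the multiplicity of $X$ is constant on $Y\setminus Y_0$, where $Y_0$ is closed and $\dim(Y_0)<\dim(Y)-c$, with $\dim(\emptyset)=-1$. Then a form of degree $d$ that does not vanish on $X$ has order at most $d$ in the local ring $\mathcal O_{X,Y}$.
\end{corollary}

\begin{proof}
Let $(R,\fm)$ be the local ring at the vertex of the cone over $X$, and let $\fp$ define the cone over $Y$. The embedding codimension of $R$ is at most $c$. The cone over $Y_0$, including the vertex, has codimension greater than $c$ in $V(\fp)$. By Main Theorem~\ref{main equimultiple}, a form of order $n$ along $Y$ lies in $\overline{\fm^n}$. This ideal equals $\fm^n$ because $\Gr_\fm(R)$ is a domain. Hence $n\leq d$.
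\end{proof}

For smooth $X$ and $d=1$, this says that a hyperplane not containing $X$ is tangent to $X$ along a set of dimension less than $c$, which is Zak's bound. For smooth complete intersections it is the bound of Pukhlikov and Cheltsov.

\section{Taylor Expansions and the Zariski-Nagata Theorem}\label{sec Taylor}

\subsection{Taylor expansions with big Cohen-Macaulay coefficients}
If $Q=k[[x_1,\ldots,x_N]]$ and $D$ is a big Cohen-Macaulay algebra over $Q/\fP$, then $f(\mathbf x)\mapsto f(\mathbf x+\boldsymbol\epsilon)$ defines a map $Q\to D[[\boldsymbol\epsilon]]$. The next proposition provides a substitute for this map over any complete regular local ring.

\begin{proposition}\label{prop Taylor}
Let $(Q,\fn)$ be a complete regular local ring and $\fP\in\Spec(Q)$. There are a $Q$-algebra $P$ and an ideal $\Delta\supseteq\fP P$ with the following properties, where $D=P/\Delta$ and $G=\Gr_\Delta(P)$.
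\begin{enumerate}
\item $D$ is a big Cohen-Macaulay $Q/\fP$-algebra.
\item Let $\fQ\supseteq\fP$ be a prime, and let $\mathbf z\subseteq\fP Q_\fQ$ be a possibly empty part of a regular system of parameters of $Q_\fQ$. Then $H_j(\mathbf z^*;G_\fQ)=0$ for $j\geq1$, and $G_\fQ/(\mathbf z^*)$ is flat over $D_\fQ$. In particular, $G$ is flat over $D$.
\item There is a $Q$-algebra map from $P$ to a faithfully flat $Q$-algebra $Q'$ that sends $\Delta$ into $\fn Q'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} If $Q$ contains a field, let $\Gamma$ be the prime field, let $A=Q$, and let $\Lambda=D$ be any big Cohen-Macaulay $Q/\fP$-algebra.

Otherwise let $p$ be the residue characteristic and $\Gamma=\mathbb Z_{(p)}$. Write $Q=A/(u)$, where $A$ is a power series ring over a Cohen ring and $u$ is a regular parameter of $A$. Let $D$ be the $p$-adic completion of $(Q/\fP)^+$, and let $\Lambda=W(D^\flat)$ be the ring of Witt vectors of its tilt. Since $D$ is perfectoid, Fontaine's map $\Lambda\to D$ is surjective and its kernel is generated by a nonzerodivisor \cite[Lemma~3.10]{BMS}.

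In both cases put $\widetilde P=A\otimes_\Gamma\Lambda$ and $P=Q\otimes_\Gamma\Lambda$, and let $\widetilde\Delta$ and $\Delta$ be the kernels of their multiplication maps onto $D$. Property (1) is clear. It suffices to prove (2) and (3) for the triple $(A,\widetilde P,\widetilde\Delta)$, with $\fP$ replaced by its preimage. Indeed, in mixed characteristic, (2) for the sequence $u$ and Lemma~\ref{lem Koszul}(1) then show that $G$ is the quotient of $\Gr_{\widetilde\Delta}(\widetilde P)$ by the nonzerodivisor $u^*$. So (2) for $\mathbf z$ follows from (2) for $u$ together with lifts of $\mathbf z$, and (3) follows by reduction modulo $u$.

\emph{The associated graded ring.} The map $\Gamma\to A$ is flat with regular fibers, and the residue fields of $\Gamma$ are perfect. By Popescu's theorem \cite{Popescu}, $A$ is a filtered colimit of smooth $\Gamma$-algebras $A_\lambda$. Consider
\[
A_\lambda\otimes_\Gamma\Lambda\to A_\lambda\otimes_\Gamma D\to D.
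\]
The first map is the identity or the quotient by a nonzerodivisor. The second defines a section of a smooth morphism. So the composite defines a Koszul-regular immersion, and the associated graded ring of its kernel is the symmetric algebra of a finite projective $D$-module. Passing to the colimit, $E=\widetilde\Delta/\widetilde\Delta^2$ is flat over $D$ and
\[
\Gr_{\widetilde\Delta}(\widetilde P)=\Sym_D(E).
\]

\emph{Specialization.} Take a prime of $D$, with residue field $\kappa$ and contraction $\fr\subseteq A$. There is a flat local map from $A_\fr$ to a complete local ring $A'$ with maximal ideal $\fr A'$ and residue field $\kappa$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. The map $\Lambda\to D\to\kappa$ lifts to $A'$. If $A'$ contains a field, use a coefficient field. If not, then $\kappa$ is perfect of characteristic $p$, because Frobenius is surjective on $D/pD$, and we use $W(D^\flat)\to W(\kappa)\to A'$. We obtain an $A$-algebra map
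\[
\rho\colon\widetilde P\to A'\qquad\text{with}\qquad\rho(\widetilde\Delta)\subseteq\fr A'.
\]
Since $\fn D\neq D$, we may choose the prime so that $\fr$ is the maximal ideal of $A$. This proves (3).

Now let $\fQ$ and $\mathbf z$ be as in (2), for $A$. Take any prime of $D_\fQ$, and let $\kappa$, $\fr$ and $\rho$ be as above. The prime $\fr A_\fQ$ contains $\mathbf z$, so $\mathbf z$ is part of a regular system of parameters of $A_\fr$, and hence of $A'$. The map $\rho$ induces a $\kappa$-linear map $E\otimes_D\kappa\to\fr A'/\fr^2A'$ that sends $z_i^*$ to the class of $z_i$. Therefore $\mathbf z^*$ is linearly independent in $E\otimes_D\kappa$ for every residue field $\kappa$ of $D_\fQ$.

By Lazard's theorem, $E_\fQ$ is a filtered colimit of finite free $D_\fQ$-modules $E_\mu$, which we may equip with compatible lifts of $\mathbf z^*$. These lifts are independent over every residue field, so they form a basis of a direct summand of $E_\mu$. Thus $\Sym(E_\mu)$ is a polynomial ring in these lifts over the symmetric algebra of a projective module. Passing to the colimit proves (2).
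\end{proof}

\subsection{Passing across the singular locus}

\begin{proof}[Proof of Main Theorem~\ref{main ZN}]
The hypothesis says that every component of $V(\fp)\cap\Sing(R)$ has dimension less than $\dim(R/\fp)-c$. By excellence, $\widehat R$ and $\widehat R/\fp\widehat R$ are equidimensional, and $\Sing(\widehat R)$ is the preimage of $\Sing(R)$. So the hypothesis passes to any minimal prime $\fp'$ of $\fp\widehat R$. Moreover $\fp^{(n)}\subseteq\fp'^{(n)}$, and the conclusions descend along $R\to\widehat R$. We may therefore work in Setting~\ref{setting}.

Let $\fP\subseteq Q$ be the preimage of $\fp$, and let $J$ be the radical ideal of $Q$ that defines $V(\fp)\cap\Sing(R)$. Put $U=\Spec(Q)\setminus V(J)$. Take $P,\Delta,D,G$ from Proposition~\ref{prop Taylor}, and put $P_n=P/\Delta^n$. This is a $Q$-module killed by $\fP^n$.

Since $V(J)$ has codimension greater than $c$ in $V(\fP)$, we have $H^i_J(D)=0$ for $i\leq c$. The same then holds for every flat $D$-module. Hence
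\begin{equation}\label{eq depth}
H^i_J(G)=0\quad\text{and}\quad H^i_J(P_n)=0\qquad\text{for all }i\leq c\text{ and all }n.
\end{equation}

\begin{claim}\label{claim local}
Let $f\in R$ and let $B$ be an $R$-algebra.
\begin{enumerate}
\item[(a)] If $f\in\fp^{(n)}$, then $1\otimes f\in P_n\otimes_QB$ vanishes at every $\fQ\in U$.
\item[(b)] If $1\otimes f=0$ in $P_n\otimes_QB$, then $f\in\fm^nB$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
For (a), we may assume that $B=R$ and $\fQ\supseteq\fP$. Then $R_\fQ=Q_\fQ/(\mathbf z)$ for a part $\mathbf z$ of a regular system of parameters. By Proposition~\ref{prop Taylor}(2) and Lemma~\ref{lem Koszul}(1), the module $P_n\otimes_QR_\fQ$ has a finite filtration whose quotients are flat $D_\fQ$-modules. Every $s\in R\setminus\fp$ is a nonzerodivisor on $D$, and hence on $P_n\otimes_QR_\fQ$. Choose such an $s$ with $sf\in\fp^n$. Then $s(1\otimes f)=0$, and (a) follows.

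For (b), Proposition~\ref{prop Taylor}(3) shows that $1\otimes f=0$ in $Q'\otimes_Q(B/\fm^nB)$. Now use that $Q'$ is faithfully flat.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Let $B$ be admissible. We apply Lemma~\ref{lem Hartogs} to the modules $M_i=P_{n+i}$ and the natural surjections between them. Its first hypothesis is \eqref{eq depth}. Its second follows from \eqref{eq Tor}, Proposition~\ref{prop Taylor}(2) and Lemma~\ref{lem Koszul}(2). Together with Claim~\ref{claim local}, the lemma gives
\begin{equation}\label{eq shifted}
\fp^{(n+c)}B\subseteq\fm^nB\qquad\text{for all }n.
\end{equation}
If $R$ is Cohen-Macaulay, take $B=R$ to obtain (2).

For (1), let $f\in\fp^{(n)}$, let $\fr$ be a minimal prime of $R$, and let $B$ be a big Cohen-Macaulay $R/\fr$-algebra. By \eqref{eq shifted} and Theorem~\ref{thm BCM}(2), the image of $f^t$ lies in $\overline{\fm^{nt-c}(R/\fr)}$ for all $t\gg0$. Letting $t$ tend to infinity in the valuative criterion shows that $f$ is integral over $\fm^n(R/\fr)$. This holds for every $\fr$, so $f\in\overline{\fm^n}$.

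For (3), write $\fa=(\mathbf g)$ with $\mathbf g=g_1,\ldots,g_c$, and let $C$ be the Koszul complex of $\mathbf g^*$ on $G$. It has length $c$, so \eqref{eq depth} gives $H^i_J(C)=0$ for $i\leq0$. At each $\fQ\in U\cap V(\fP)$, the sequence $\mathbf g$ is part of a regular system of parameters. By Proposition~\ref{prop Taylor}(2), the modules $H_j(C)$ with $j\geq1$ are therefore supported on $V(J)$. If one of them were nonzero, the largest such $j$ would give $H^{-j}_J(C)=H_j(C)\neq0$. So they all vanish, and then
\[
H^0_J\bigl(G/(\mathbf g^*)\bigr)=H^0_J(C)=0.
\]
By Lemma~\ref{lem Koszul}(1), the module $P_n\otimes_QR$ is filtered by graded pieces of $G/(\mathbf g^*)$. Hence $H^0_J(P_n\otimes_QR)=0$, and Claim~\ref{claim local} gives $\fp^{(n)}\subseteq\fm^n$.
\end{proof}

\section{Universal Bounds for Symbolic Powers}\label{sec ELS}

For a radical ideal $I$ of a Noetherian ring, $I^{(n)}$ denotes the set of elements multiplied into $I^n$ by some element outside the minimal primes of $I$. We first compare symbolic powers in two regular rings.

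\begin{lemma}\label{lem symbolic}
Let $A$ be an excellent regular local ring containing a field, $\mathbf z$ a part of a regular system of parameters, and $\fI\supseteq(\mathbf z)$ a proper radical ideal. Put $I=\fI/(\mathbf z)$. Then for all $s\geq1$, the image of $\fI^{(s)}$ in $A/(\mathbf z)$ is $I^{(s)}$, and the maps
\[
H_j(\mathbf z;A/\fI^{(s+1)})\to H_j(\mathbf z;A/\fI^{(s)})
\]
are zero for $j\geq1$.
\end{lemma}

\begin{proof}
By excellence, completion preserves radical ideals and commutes with their symbolic powers. So we may assume that $A=S[[\mathbf z]]$ with $S=A/(\mathbf z)$, and that $\fI=(I,\mathbf z)$. Put $I^{(i)}=S$ for $i\leq0$, and let $\fb_s$ be the ideal generated by all $I^{(s-|\alpha|)}\mathbf z^\alpha$. Then $\fI^s\subseteq\fb_s\subseteq\fI^{(s)}$, and
\[
A/\fb_s=\bigoplus_{|\alpha|<s}\bigl(S/I^{(s-|\alpha|)}\bigr)\mathbf z^\alpha
\]
has no embedded primes. Hence $\fb_s=\fI^{(s)}$, which proves the first assertion. It also shows that the associated graded ring of the filtration $\{\fI^{(s)}\}$ is a polynomial ring in $\mathbf z^*$ over $\bigoplus_iI^{(i)}/I^{(i+1)}$. The second assertion now follows from Lemma~\ref{lem Koszul}(2).
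\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main ELS}]
The map $R\to\widehat R$ is flat with regular fibers. So $I\widehat R$ is radical and satisfies the same hypotheses, and $I^{(n)}\subseteq(I\widehat R)^{(n)}$. We may therefore work in Setting~\ref{setting}, where $Q$ contains a field if $R$ does.

Let $\fI\subseteq Q$ be the preimage of $I$, let $J$ be the radical ideal of $Q$ that defines $V(I)\cap\Sing(R)$, and put $U=\Spec(Q)\setminus V(J)$. The depth hypothesis says that
\begin{equation}\label{eq depth I}
H^i_J(Q/\fI)=0\qquad\text{for }i\leq c.
\end{equation}
It also implies that $R$ is regular at the minimal primes of $I$. Hence there is an ideal $\fb\subseteq I$, generated by $h$ elements, that agrees with $I$ at each of these primes.

Fix a minimal prime $\fr$ of $R$. Given $f$ in the relevant symbolic power, it is enough to find a module-finite extension domain $S$ of $R/\fr$ and a big Cohen-Macaulay $S$-algebra $B$ with $f\in I^nB$. Indeed, $f$ is then integral over $I^nS$ by Theorem~\ref{thm BCM}(2), and so over $I^n(R/\fr)$. Recall that any such $B$ is admissible.

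(1) Let $f\in I^{((h+c)n)}$. Choose $s$ outside the minimal primes of $I$ with $sf\in\fb^{(h+c)n}$, and choose $S$ to contain an element $a$ with $a^n=f$. Then $sa\in\overline{\fb^{h+c}S}$. By Theorem~\ref{thm BCM}(3), we may choose $B$ with $sa\in I^{c+1}B$.

Let $\fQ\in U\cap V(\fI)$. The element $s$ is a nonzerodivisor on $R/I^{(c+1)}$, and $B_\fQ$ is flat over $R_\fQ$. Therefore
\[
a\in I^{(c+1)}B_\fQ=\fI^{(c+1)}B_\fQ,
\]
where the equality is Lemma~\ref{lem symbolic}. Put $M_i=Q/\fI^{(i+1)}$. We have shown that $1\otimes a\in M_c\otimes_QB$ vanishes at all points of $U$. The surjections $M_c\to\cdots\to M_0$ satisfy the hypotheses of Lemma~\ref{lem Hartogs}, by \eqref{eq depth I}, \eqref{eq Tor} and Lemma~\ref{lem symbolic}. So $a$ vanishes in $M_0\otimes_QB=B/IB$, and $f=a^n\in I^nB$.

(2) Let $f\in I^{(h(c+1)n)}$. Choose $s$ outside the minimal primes of $I$ with $sf\in\fb^{h(c+1)n}$, and choose $S$ to contain an element $a$ with $a^{(c+1)n}=f$. Then $sa\in\overline{\fb^hS}$, so we may choose $B$ with $sa\in IB$. As before, flatness gives $a\in IB_\fQ$ for all $\fQ\in U$.

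The modules $\Tor_j^Q(Q/\fI,B)$ are $B/IB$-modules, so $a$ kills their localizations at the points of $U$. Apply Lemma~\ref{lem Hartogs} with every $M_i$ equal to $Q/\fI$ and every morphism equal to multiplication by $a$. The class of $a$ in $B/IB$ vanishes on $U$, so it is killed by $a^c$. Thus $a^{c+1}\in IB$, and $f=(a^{c+1})^n\in I^nB$.
\end{proof}

\begin{remark}
In prime characteristic, the contraction of $I^nB$ to a complete local domain lies in the tight closure of $I^n$ \cite{Hochster}. So if the ring in Main Theorem~\ref{main ELS} is $F$-finite and strongly $F$-regular, then the proof gives $I^{((h+c)n)}\subseteq I^n$.
\end{remark}

\section{Sharpness of the Hypotheses}\label{sec examples}

\begin{example}[The threshold $c$ is optimal]\label{ex threshold}
Let $k$ be a field, $c\geq1$ and $e\geq2$. Let $R$ be the local ring at the origin of
\[
\frac{k[s_1,\ldots,s_c,t_1,\ldots,t_c,u_1,\ldots,u_{2c-1}]}{\bigl(t_i^e-\sum_{j=1}^cu_{i+j-1}s_j\ \bigm|\ 1\leq i\leq c\bigr)},
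\]
and let $\fp=(\mathbf t,\mathbf u)$. Then $R$ is a complete intersection of embedding codimension $c$, and $R/\fp$ is regular of dimension $c$. Let $f$ be the determinant of the $c\times c$ matrix $(u_{i+j-1})$.

The Jacobian matrix has rank $c$ where $\mathbf s\neq0$, by the $\mathbf u$-columns, and where $f\neq0$, by the $\mathbf s$-columns. So $\Sing(R)\subseteq V(\mathbf s,\mathbf t,f)$, which has codimension $c+1$. Thus $R$ is a normal domain. Its only singular point on $V(\fp)$ is $\fm$, where $R/\fp$ has dimension and depth $c$.

By Cramer's rule $s_1f\in(t_1^e,\ldots,t_c^e)$, so $f\in\fp^{(e)}$. The image of $f$ in the regular ring $R/(\mathbf s,\mathbf t)$ is a nonzero form of degree $c$. Hence $f$ lies neither in $\overline{\fm^{c+1}}$ nor in $\overline{\fp^{c+1}}$. Here $e$ is arbitrary, while $\edim(R)=4c-1$.
\end{example}

\begin{example}[Depth cannot be replaced by dimension]\label{ex depth}
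Let $m\geq1$ and $r=2m+2$. Let $\fP\subseteq\CC[w,x,y,z]$ be the ideal of the smooth rational curve
\[
[\sigma^r:\sigma^{r-1}\tau:\sigma\tau^{r-1}:\tau^r].
\]
It contains $q=x^2z^{r-3}-wy^{r-2}$ and $x^{r-1}-w^{r-2}y$. Let $\pi\colon\CC[w,x,y,z]\to\CC[x]$ be the map that kills $w$, $y$ and $z$. Comparing exponents of $\tau$ shows that no binomial in $\fP$ has a term $x^j$ with $j<r-1$. Hence $\pi(\fP)=(x^{r-1})$.

Let $g_1,g_2$ be general $\CC$-linear combinations of a fixed set of generators of $\fP$, and put
\[
g=wg_1+z^{m(r-3)}g_2.
\]
Let $R$ be the local ring of the hypersurface $g=0$ at the origin, and $\fp=\fP R$. Then $c=1$, $\height(\fp)=1$ and $\dim(R/\fp)=2$. At a closed point $v$ of the smooth surface $V(\fP)\setminus\{0\}$, one of $w,z$ is nonzero. So the equation $dg(v)=0$ imposes two independent linear conditions on $(g_1,g_2)$. By a dimension count, it holds at only finitely many $v$ for a general pair. Therefore $R$ is regular on $V(\fp)\setminus\{\fm\}$, and $\fp$ satisfies the hypothesis of Main Theorem~\ref{main ZN}.

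Write $x^{2m}z^{m(r-3)}=(q+wy^{r-2})^m=q^m+w\psi$ with $\psi\in(y)$, and put $f=x^{2m}g_1+\psi g_2$. Then
\[
wf=x^{2m}g-q^mg_2,
\]
so $f\in\fp^{(m+1)}$. Since $\pi(g)=0$, the map $\pi$ induces a map $R\to\CC[x]_{(x)}$. The image of $f$ has order $2m+r-1$, which is less than $2(r-1)$. Thus
\[
\fp^{(m+1)}\not\subseteq\overline{\fp^2},
\]
where $m$ is arbitrary and $\edim(R)=4$.
\end{example}

For primes outside the range of Main Theorem~\ref{main ZN}, the constant can exceed the degree of a projective closure.

\begin{example}
Let $R=\CC[x,y,z]/(xy+yz^2-x^3)$, $\fp=(x,z)$ and $\fm=(x,y,z)$. The projective closure $wxy+yz^2=x^3$ has exactly two singular points, so its homogeneous coordinate ring $S$ is normal, with $e(S)=3$. For $u=x+z^2$ we have $yu=(u-z^2)^3$, that is,
\[
u\,(y-u^2+3uz^2-3z^4)=-z^6.
\]
Hence $u^2\in\fp^{(12)}$. But $u^2\notin\fm^3$, because $\Gr_\fm(R)=\CC[x,y,z]/(xy)$. So the containment $\fp^{(e(S)n+1)}\subseteq\fm^n$ fails for $n=3$, and the explicit constant in \cite[Main Theorem~1]{Polstra} must be enlarged. None of our proofs uses the results of that article.
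\end{example}

\end{document}
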